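\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\proc}{\mathsf{proc}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\late}{\mathsf{late}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\dt}{\operatorname{dt}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\MSCA}{\mathrm{MSCA}}
\newcommand{\pth}[1]{\langle #1\rangle}

\begin{document}

\title[The Parity Hierarchy over Finite MSCs]{The Parity Hierarchy Is Strict
over Finite Message Sequence Charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

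\begin{abstract}
Message sequence chart automata (MSCAs) are alternating parity automata that
walk back and forth in a message sequence chart (MSC). They were introduced for
model checking CRPDL, propositional dynamic logic with converse and repeat, for
which three ranks suffice. We show that, for every $d\ge1$, MSCAs with $d+1$
ranks are more expressive than MSCAs with $d$ ranks, already on finite MSCs with
two processes. The same holds for four-way automata on finite pictures. Thus the
alternation hierarchy of the two-way $\mu$-calculus is strict over finite grids.
The proof uses communication complexity: a bound on the number of ranks yields a
cheap protocol, whereas one additional rank allows a few copies of a game to do
the work of many. We also answer the open questions on the expressiveness of
CRPDL. On finite MSCs, converse and repeat each add expressive power, CRPDL is
weaker than MSCAs, and PDL with converse cannot be translated into communicating
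finite-state machines.
\end{abstract}

\maketitle

\section{Introduction}

A system whose processes exchange messages through FIFO channels is commonly
modelled by a communicating finite-state machine (CFM) \cite{BZ83}, and its
executions by message sequence charts (MSCs). A logic for specifying such
systems raises two questions: how a CFM can be checked against a formula, and
which properties of MSCs a formula can express. For the second question, CFMs
themselves are the usual yardstick. On finite MSCs, they are equivalent to
existential monadic second-order logic (EMSO) \cite{BL06}, even if formulas may
use the causal order \cite{BFG21}.

Bollig, Kuske, and Meinecke \cite{BKM10} adapted propositional dynamic logic
(PDL) to MSCs and translated it into CFMs. Each of their path expressions runs
either forward or backward. Mennicke \cite{Men13} allowed both directions in one
expression, added the repeat operator, and proved that bounded model checking of
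the resulting logic CRPDL is PSPACE-complete. His tool is the message sequence
chart automaton (MSCA), an alternating parity automaton that walks along the
edges of an MSC in both directions. He left open whether PDL with converse can
be translated into CFMs, whether CRPDL is stronger than PDL, whether it is as
strong as MSCAs, and how these formalisms relate to EMSO.

Behind these questions lies a more basic one. MSCAs are the automata counterpart
of the two-way $\mu$-calculus, and their ranks correspond to alternating blocks
of fixpoint operators. CRPDL needs three ranks. Do further ranks add anything?
On infinite trees they do \cite{Len96,Bra98,Arn99}, while on words and on some
other thin structures the hierarchy collapses \cite{KV01,GKL14}. The lower
bounds for trees carry over to finite graphs, even to planar ones \cite{DL18},
because the one-way $\mu$-calculus sees only the unravelling of a graph. This
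reasoning is not available for finite MSCs or grids. There, an automaton that
always moves forward has no infinite plays, and one that moves in all directions
can exploit the grid into which a hard instance is drawn. The monadic quantifier
alternation hierarchy is infinite over grids \cite{MST02} and MSCs \cite{BL06},
but all languages of MSCAs lie on its second level. The closest result we know
is due to Kari and Moore \cite{KM01}: four-way alternating automata for which
every infinite play is rejecting are not closed under complement. This concerns
the lowest level only.

In this paper, we prove that every additional rank increases the expressive
power on finite MSCs and on finite pictures (Theorem~\ref{thm:main}). Writing
$\MSCA_d$ for the automata with $d$ ranks and CPDL for CRPDL without repeat, we
obtain
\[
\mathrm{PDL}\subsetneq\mathrm{CPDL}\subsetneq\mathrm{CRPDL}\subseteq
\MSCA_3\subsetneq\MSCA_4\subsetneq\MSCA_5\subsetneq\cdots
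\]
on finite MSCs. Every class in this chain except PDL is incomparable with CFMs
and EMSO (Theorem~\ref{thm:logics}). This answers the four questions above. On
words, where ranks do not affect expressiveness, the same method shows that
reducing a two-way alternating parity automaton to any fixed number of ranks
costs exponentially many states (Theorem~\ref{thm:words}).

Our central notion is that of a \emph{line game}: a parity game that is cut into
a sequence of narrow segments, each known to one of two communicating parties.
We play off two facts against each other. First, a line game with $d$ ranks can
be solved with communication, per segment, that is polynomial in the width and
in the logarithm of the length. The degree depends on $d$ only. Second, at the
price of one rank, fewer than $n^{1.9}$ copies of a line game can evaluate a
function of $n^2$ independent instances whose decision trees must read all of
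them. The copies settle among themselves, in a circular way, which instances
they work on, and the new rank punishes false claims about this assignment. If
$d$ ranks could simulate $d+1$ ranks on MSCs, the new rank could be removed
again. Iterating the construction would then contradict the first fact.

Several ingredients come from the literature. We use Savick\'y's function, whose
subcube partitions are smaller than its decision trees \cite{Sav02,KRS15}, and a
lifting theorem in the tradition of Raz and McKenzie \cite{RM99,CKLM19}. The
circular assignment is reminiscent of classical processes without causal order
\cite{BW16} and of their use in query complexity \cite{AMP25}. Our protocol
combines Zielonka's recursion \cite{Zie98} with the idea of searching for small
winning regions first \cite{JPZ08,CH14}. The separation of CPDL from CFMs is a
short reduction from a theorem of Raz and Spieker \cite{RS95}. For the
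separation of CRPDL from CPDL, we take the hard property from \cite{KM01} and
express connectivity by determinants, as in \cite{BCKN15}.

\medskip\noindent\textbf{Outline.}
Sect.~\ref{sec:prelim} fixes the terminology and states the results that we
quote. Sect.~\ref{sec:line} relates line games to automata.
Sect.~\ref{sec:protocol} presents the protocol and Sect.~\ref{sec:composition}
the composition of line games. In Sect.~\ref{sec:hierarchy}, we derive the
hierarchy theorem and the lower bound for words. Sect.~\ref{sec:logics} compares
the logics with each other and with CFMs.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for $\{a,a+1,\dots,b\}$ and $[n]$ for $[1,n]$. Logarithms are
binary.

\subsection{Message Sequence Charts, Pictures, and Words}

We fix a finite set of processes $1,2,\dots$ with at least two elements. A
finite \emph{MSC} has, for every process $p$, a non-empty finite sequence of
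events. Each event is labelled $p!q$ (send to $q$) or $p?q$ (receive from $q$)
for some $q\neq p$. There are as many events $p!q$ as events $q?p$, and a
message edge leads from the $k$-th event $p!q$ to the $k$-th event $q?p$. The
\emph{directions} of an MSC are $\proc$ (to the next event of the process),
$\msg$ (along a message edge), their converses, and $\mathsf{id}$ (stay).

A \emph{picture} is a finite rectangular array of letters. Its directions are
up, down, left, right, and $\mathsf{id}$. A finite \emph{word} has the last three
of these. We call MSCs, pictures, and words \emph{structures}, and their events
or cells \emph{positions}. A direction is \emph{available} at a position if the
corresponding neighbour exists. All structures in this paper are finite, and the
MSCs that we construct are acyclic.

\subsection{Games and Automata}

\begin{defi}
A \emph{game} consists of a finite set of vertices and, for each vertex, a set
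of \emph{moves}. A move is a finite set of \emph{arcs} $(r,v)$ with a
\emph{rank} $r\in\mathbb{N}$ and a target vertex $v$. In each round, the player
Automaton picks a move of the current vertex, the player Pathfinder picks an arc
of this move, and the play continues at its target. A player who has nothing to
pick loses. Automaton wins an infinite play if and only if the least rank that
occurs infinitely often is even.
\end{defi}

We use three standard facts. First, each vertex is won by one of the players,
and each player has one positional strategy that wins from all vertices won by
that player \cite{EJ91}. Second, the winners are exchanged in the \emph{dual}
game \cite{MS87}. Its moves at $v$ are the sets of arcs of $v$ that meet every
move of $v$, with all ranks increased by one. Third, any $d$ ranks can be
renamed into $[1,d]$ or into $[2,d+1]$ without changing the winner of any play.

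\begin{defi}
An \emph{automaton} has a finite set of states, each with a rank. It assigns to
every state and label a positive Boolean combination of pairs (direction,
state). Its \emph{acceptance game} on a structure has the pairs (position,
state) as vertices. The moves of $(v,q)$ are those minimal models of the
combination for $q$ and the label of $v$ that use only directions available at
$v$. A pair $(D,q')$ stands for the arc that has the rank of $q'$ and leads to
the $D$-neighbour of $v$ in state $q'$. If there is no such model, then $(v,q)$
has the empty move if the rank of $q$ is even, and no move otherwise.

A word or picture is accepted if Automaton wins from its top left position in
the initial state. An \emph{MSCA} has a set of initial tuples $(q_p)_p$ with one
state per process. It accepts an MSC if, for one of these tuples and every $p$,
Automaton wins from the first event of $p$ in state $q_p$.
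\end{defi}

Our MSCAs are the global MSCAs of \cite{Men13}. We write $\MSCA_d$ for the class
of languages of MSCAs with at most $d$ different ranks. The lower bounds below
use only that the moves of a vertex depend on the state, the label, and the
available directions. They therefore hold as well for automata that can sense
the border or use Boolean constants.

\subsection{Logics and Communicating Machines}

The local formulas $\alpha$, path expressions $\pi$, and global formulas
$\varphi$ of CRPDL are given by
\begin{align*}
\alpha&::=\sigma\mid\neg\alpha\mid\pth{\pi}\alpha\mid\pth{\pi}^\omega, &
\pi&::=D\mid\{\alpha\}\mid\pi;\pi\mid\pi+\pi\mid\pi^*,\\
\varphi&::=\mathsf{E}\alpha\mid\mathsf{A}\alpha\mid\varphi\vee\varphi\mid
\varphi\wedge\varphi,
\end{align*}
where $\sigma$ is a label and $D$ a direction. A path expression is a regular
expression over steps $D$ and tests $\{\alpha\}$. The formula $\pth{\pi}\alpha$
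holds at an event if some $\pi$-path leads from it to an event satisfying
$\alpha$. The formula $\pth{\pi}^\omega$ holds if an infinite sequence of
consecutive $\pi$-paths starts there. The quantifiers $\mathsf{E}$ and
$\mathsf{A}$ range over all events. CPDL is the fragment without
$\pth{\pi}^\omega$. The logic PDL of \cite{BKM10} is the fragment of CPDL in
which no path expression mixes forward and backward steps.

A \emph{CFM} has a finite automaton for every process, a finite set of message
contents, and a set of final tuples of states. A run on an MSC attaches a
content to every message and lets every automaton read the labels and contents
of its events. It is accepting if it ends in a final tuple. We use the name of a
formalism also for the class of sets of finite MSCs that it defines.

\subsection{Communication Complexity}

Let $g\colon X\times Y\to\{0,1\}$. By $\cc(g)$, we denote the number of bits
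that Alice, who knows $x$, and Bob, who knows $y$, must exchange in the worst
case to compute $g(x,y)$ deterministically \cite{KN97}. For a Boolean function
$f$ of $p$ variables, $\dt(f)$ is the least depth of a decision tree for $f$.
The function $f\circ g$ applies $f$ to the values of $g$ on $p$ independent
inputs, and likewise if $g$ is a Boolean function. Finally, $\IP_\ell(x,y)$ is
the inner product modulo $2$ of $x,y\in\{0,1\}^\ell$.

\begin{thm}[\cite{CKLM19}]\label{thm:lifting}
If $f$ is a Boolean function of $p\le2^{\ell/200}$ variables, then
$\cc(f\circ\IP_\ell)=\Theta(\ell\cdot\dt(f))$, with absolute constants.
\end{thm}

A \emph{cube} is the set of all inputs that extend a given partial assignment.

\begin{prop}[\cite{Sav02,Mon14}, see \cite{KRS15}]\label{prop:query}
We have $\dt(f\circ f')=\dt(f)\dt(f')$ for all Boolean functions $f,f'$. For
every $j\ge1$, there is a function $f_j$ of $4^j$ variables with
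$\dt(f_j)=4^j$ whose domain can be partitioned into cubes such that $f_j$ is
constant on each cube and each cube fixes at most $3^j$ variables.
\end{prop}

Here $f_1$ is the majority of four bits with ties broken by the first bit, and
$f_{j+1}=f_1\circ f_j$.

\section{Translations between Line Games and Automata}\label{sec:line}

\begin{defi}
A \emph{line game} for $g\colon X\times Y\to\{0,1\}$ consists of disjoint finite
sets $V_1,\dots,V_m$, called \emph{segments}, an \emph{owner} (Alice or Bob) for
each segment, a \emph{start vertex} in $V_1$, and a game $\Gamma(x,y)$ on
$V_1\cup\dots\cup V_m$ for every $(x,y)$, such that
\begin{itemize}
\item the moves of a vertex depend only on the input of the owner of its
segment,
\item all arcs of a vertex in $V_i$ lead to $V_{i-1}\cup V_i\cup V_{i+1}$, and
\item Automaton wins $\Gamma(x,y)$ from the start vertex if and only if
$g(x,y)=1$.
\end{itemize}
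Its \emph{length} is $m$, its \emph{width} is $\max_i|V_i|$, and its ranks are
those that occur in some $\Gamma(x,y)$. A \emph{two-sided} line game has two
start vertices $v^0,v^1\in V_1$ instead, and Automaton wins from $v^b$ if and
only if $g(x,y)=b$.
\end{defi}

\begin{exa}\label{ex:ip}
The function $\IP_\ell$ has a two-sided line game of length $2$ and width
$2\ell$ whose only rank is $2$. Bob owns $V_1=\{v^0,v^1\}$ and Alice owns
$V_2=[\ell]\times\{0,1\}$. For every $x'$ with $\IP_\ell(x',y)=b$, the vertex
$v^b$ has a move with arcs to all vertices $(i,x'_i)$. The vertex $(i,b)$ has
the empty move if $x_i=b$, and no move otherwise.
\end{exa}

The aim of this section is the following theorem. It holds both for MSCAs and
for automata on pictures over $\{0,1\}$.

\begin{thm}\label{thm:universal}
For every $e\ge2$, there is an automaton $\cU_e$ with ranks in $[1,e]$ that has
the following property. For every automaton $\cA$ equivalent to $\cU_e$, there
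is a constant $C$ such that every line game of width $M$ with ranks in $[1,e]$
can be replaced by a line game for the same function that has the same length
and owners, has width at most $CM$, and uses only ranks of $\cA$.
\end{thm}

We first draw a line game as a picture, then encode the picture as an MSC, and
finally turn the acceptance game of $\cA$ back into a line game.

\subsection{Drawing a Line Game}\label{sub:draw}

Consider a line game of width $M$ with ranks in $[1,e]$, and an input $(x,y)$.
We may assume that no move has two arcs with the same target. Indeed, it
suffices to keep the arc whose rank comes first in the order
$1,3,5,\dots,6,4,2$, as it is the best one for Pathfinder.

The picture has $N=3M$ rows, grouped into three bands of $M$ rows. The vertices
of $V_i$ are given distinct rows of band number $i\bmod 3$, and the start vertex
is given the top row. From left to right, the picture consists of \emph{parts}
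$P_1,\dots,P_m$. The part $P_i$ has one blank column, followed by one column for
every vertex $v\in V_i$ and every move of $v$. Within $P_i$, each vertex of
$V_{i-1}\cup V_i\cup V_{i+1}$ has a row of its own. The \emph{home} of
$v\in V_i$ is the cell of its row in the blank column of $P_i$.

The letter of a cell tells whether the cell lies in the top row, in the bottom
row, and in the last column of its part. If its row belongs to a vertex $v$, the
letter also tells
\begin{enumerate}
\item whether the home of $v$ is this cell, lies to the left, or lies to the
right,
\item whether the column stands for a move of $v$, and
\item the rank of the arc to $v$ in the move of this column, if there is one.
\end{enumerate}
There are $O(e)$ letters, and $P_i$ depends only on the input of the owner of
$V_i$.

Starting at the home of a vertex, $\cU_e$ simulates a round as follows. It walks
to the right until Automaton selects a cell marked by (2). She loses if she does
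not do so within the current part. The automaton then goes up to the top row and
walks down until Pathfinder selects a cell that carries a rank $r$. He loses if
he selects none. The automaton now enters a state of rank $r$ and follows (1) to
the next home. Winning and losing are implemented by sinks of rank $2$ and $1$,
and all remaining states have rank $e$.

Every simulated round is finite, and its least rank is $r$. Hence $\cU_e$
accepts the picture if and only if $g(x,y)=1$. It has $O(e)$ states and never
tries to leave the picture. To obtain pictures over $\{0,1\}$, we replace each
letter by a horizontal string of bits of a fixed length.

\subsection{Encoding Pictures as MSCs}\label{sub:msc}

Consider a picture with $N$ rows over the alphabet $[c-1]$. Let
$\gamma_1,\dots,\gamma_K$ be its letters, listed column by column from top to
bottom. We abbreviate $1!2$ and $1?2$ by ${!}$ and ${?}$. Process $1$ performs
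\[
{!}^{cN}\;\beta(\gamma_1)\cdots\beta(\gamma_K)\;{?}^{cN},
\qquad\text{where}\quad
\beta(\gamma)={?}^{\gamma}\,{!}^{\gamma}\,{?}^{c-\gamma}\,{!}^{c-\gamma}.
\]
We call $\beta(\gamma_i)$ the $i$-th \emph{block}. Process $2$ first sends one
message to every process other than $1$ and $2$, which does nothing but receive
it. It then \emph{echoes} the messages of process $1$, that is, it performs
$(2?1)(2!1)$ exactly $c(N+K)$ times.

The steps $\msg,\proc,\msg$ lead from the $k$-th send of process $1$ to its
$k$-th receive. In particular, they lead from the first send of block $i$ to the
first event of block $i+N$, which encodes the right neighbour of cell $i$. A
deterministic finite-state walker can therefore simulate steps in the picture,
representing a cell by the first event of its block. It reads the letter by
counting receives, moves vertically by $2c$ steps along the process, and moves
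horizontally through the echo. After moving left, it finds the beginning of the
block by stepping back over receives, since every block is preceded by a send.
It finds the first block by skipping the initial sends.

In this way, $\cU_e$ becomes an MSCA. The additional states get rank $e$, and
the processes other than $1$ start in the accepting sink.

\subsection{Summarizing an Acceptance Game}

\begin{defi}
A family of structures $W(x,y)$ is \emph{divided} into parts $W_1,\dots,W_m$
with \emph{border size} $B$ if the following holds. Every part has an owner and
at most $B$ numbered \emph{border positions}. Every step that leaves a part ends
at a border position of an adjacent part. The positions at which an automaton
starts lie in $W_1$. Finally, a part, together with the numbers of the border
positions to which its outgoing steps lead, depends only on the input of its
owner.
\end{defi}

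The pictures of Sect.~\ref{sub:draw} are divided with border size $2N$: take the
first and last column of each part.

Their encodings as MSCs are divided with border size $2cN+4$. Here, $W_i$
consists of the blocks of $P_i$ and the echoes of their sends. We add the final
receives to $W_m$, and all other remaining events to $W_1$. The border positions
of a part are its first and last events on processes $1$ and $2$, its first $cN$
receives on process $1$, and its last $cN$ sends on process $2$. As every part
of the picture contains a column, no message skips a part.

\begin{lem}\label{lem:summary}
Let $W(x,y)$ be divided into $m$ parts with border size $B$, and let $\cA$ be an
automaton with $q$ states. The function that tells whether $\cA$ accepts
$W(x,y)$ has a line game of length $m$ and width at most $Bq+1$ that has the
same owners and uses only ranks of $\cA$.
\end{lem}

\begin{proof}
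Add a start vertex to the acceptance game. It has one move for each initial
tuple (or for the initial state), with arcs to the corresponding vertices. Let
$V_i$ consist of the pairs of a border number of $W_i$ and a state, and put the
start vertex into $V_1$. Call all these vertices \emph{border vertices}.

Let $v\in V_i$, and let $\sigma$ be a positional strategy of Automaton in the
acceptance game. Follow the plays from $v$ that conform to $\sigma$ until they
arrive at a border vertex after at least one round. If Automaton wins all those
plays that never arrive, we give $v$ a move. It contains $(r,u)$ whenever some
of the plays arrives at $u$ and has least rank $r$ on the way. Before they
arrive, the plays stay in $W_i$. So the moves of $v$ depend only on the input of
the owner of $W_i$, and their arcs lead to the same or an adjacent segment.

Cutting a play at infinitely many places, and replacing each piece by its least
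rank, does not change the least rank that occurs infinitely often. Therefore, a
positional winning strategy of Automaton in the acceptance game induces a
winning strategy in the new game. Conversely, a winning strategy in the new game
yields one in the acceptance game: after each arrival, she follows the strategy
$\sigma$ behind her next move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $W(x,y)$ be the picture or MSC obtained from the given line game. The
automaton $\cU_e$, and hence $\cA$, accepts it if and only if $g(x,y)=1$. The
border size is $O(M)$, with a constant that depends only on $e$. It remains to
apply Lemma~\ref{lem:summary} to $\cA$.
\end{proof}

\section{A Protocol for Line Games}\label{sec:protocol}

In this section, we show that for a fixed number of ranks, the cost per segment
of solving a line game hardly depends on its length.

\begin{thm}\label{thm:protocol}
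If $g$ has a line game of length $m$ and width at most $M$ with at most $d$
ranks, then $\cc(g)\le mM(5M\lambda)^d$, where $\lambda=\lceil\log m\rceil+1$.
\end{thm}

Put $c_d=M(5M\lambda)^d$. We prove by induction on $d$ that, for line games of
any length $m'\le m$, Alice and Bob can determine the winners of \emph{all}
vertices with $m'c_d$ bits. If $d=0$, there are no arcs, and the owners announce
the winners with $M$ bits per segment.

Let $d\ge1$, and let $r$ be the least rank. Call the player who wins the plays
with infinitely many occurrences of $r$ the \emph{defender}, and the other one
the \emph{attacker}. The protocol maintains a set $L$ of vertices, initially
empty and always known to both parties, that are won by the attacker.

\subsection{Searching an Interval}

Let $J$ be an interval of segments and $V_J$ their union. The \emph{neighbours}
of $J$ are the at most $2M$ vertices of the segments immediately before and
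after $J$. The game $\Gamma_J$ is played on $V_J\setminus L$ like the given game
$\Gamma$, with two exceptions:
\begin{itemize}
\item if the chosen arc leads into $L$, the attacker wins at once;
\item otherwise, if it has rank $r$ or leaves $V_J$, the defender wins at once.
\end{itemize}
Equivalently, we delete every arc that ends the play in favour of Automaton, and
every move with an arc that ends it in favour of Pathfinder. The owners can do
this on their own, and at most $d-1$ ranks remain. By induction, $|J|c_{d-1}$
bits suffice to determine the set $Z(J)$ of vertices won by the attacker in
$\Gamma_J$. We call this a \emph{search} of $J$.

\begin{lem}\label{lem:search}
Let $J$ and $J'$ be intervals.
\begin{enumerate}
\item[(a)] The attacker wins $\Gamma$ from every vertex of $Z(J)$.
\item[(b)] If $J$ consists of all segments and $Z(J)=\emptyset$, then the
defender wins $\Gamma$ from every vertex outside $L$.
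\item[(c)] If $Z(J')=\emptyset$ and $Z(J)$ contains no neighbour of $J'$, then
$Z(J)\cap V_{J'}=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A play that conforms to the attacker's winning strategy in $\Gamma_J$ either
enters $L$ or is a play of $\Gamma$ that he wins.

(b) Let the defender follow a positional winning strategy of $\Gamma_J$, and
continue to do so after each arc of rank $r$. The play never enters $L$. Either
$r$ occurs infinitely often, or a suffix of the play is a play of $\Gamma_J$
that conforms to the strategy.

(c) Suppose that $v\in Z(J)\cap V_{J'}$, and let the attacker follow his winning
strategy in $\Gamma_J$ from $v$. Until the play enters $L$, it stays in $Z(J)$
and avoids rank $r$. Since $Z(J)$ contains no neighbour of $J'$, it also stays
in $V_{J'}$. So the same strategy wins $\Gamma_{J'}$, which contradicts
$Z(J')=\emptyset$.
\end{proof}

\subsection{Scheduling the Searches}

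\begin{proof}[Proof of Theorem~\ref{thm:protocol}]
Halve the sequence of segments repeatedly. This gives a binary tree of intervals
with at most $\lambda$ levels, whose leaves are the single segments. Each of
these intervals is marked \emph{clean} or \emph{dirty}, and initially all are
dirty. As long as there is a dirty interval, Alice and Bob search the first
shortest one, say $J$. If $Z(J)=\emptyset$, they mark $J$ clean. Otherwise, the
search is \emph{successful}. They then add $Z(J)$ to $L$ and mark dirty every
interval that has a neighbour in $Z(J)$.

Every clean interval $J'$ satisfies $Z(J')=\emptyset$. Indeed, if $J'$ stays
clean after a successful search, then by Lemma~\ref{lem:search}(c) neither a
vertex nor a neighbour of $J'$ has been added to $L$, so $\Gamma_{J'}$ is
unchanged. By (a) and (b), when all intervals are clean, $L$ is the set of
vertices won by the attacker.

We count the searches of an interval $J$. It is marked clean at most $2M+1$
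times, because it becomes dirty again only when one of its neighbours is added
to $L$. If $J$ is a single segment, it has at most $M$ successful searches.
Otherwise, both halves of $J$ are clean whenever $J$ is searched. If the search
is successful, $Z(J)$ meets one of the halves and, by (c), contains a neighbour
of that half. As $Z(J)\subseteq V_J$, this neighbour lies in one of the two
middle segments of $J$. So there are at most $2M$ successful searches.

Altogether, every interval is searched at most $4M+1\le5M$ times. The intervals
on one level of the tree are disjoint. Hence the total cost is at most
$5M\lambda m'c_{d-1}=m'c_d$.
\end{proof}

\section{Composition of Line Games}\label{sec:composition}

Throughout this section, let $j\ge2$, $n=4^j$, and $S=n(3^j+1)$. Note that
\begin{equation}\label{eq:gain}
\frac{n^2}{S}=\frac{4^j}{3^j+1}\ge\Bigl(\frac54\Bigr)^j\ge n^{1/7}.
\end{equation}
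Let $f=f_j$ be the function from Proposition~\ref{prop:query}. For variables
$z_a$ indexed by $a\in[n]^2$, put
\[
F(z)=\bigoplus_{t\in[n]}f(z_{t,1},\dots,z_{t,n}).
\]
The parity of $n$ bits has decision tree depth $n$, so $\dt(F)=n^2$. We show
that one additional rank allows us to evaluate $F\circ g$ with only $S$ copies
of a line game for $g$.

\begin{thm}\label{thm:composition}
Let $e\ge2$. If $g$ has a two-sided line game of length $m$ and width $M$ with
ranks in $[2,e]$, then $F\circ g$ has a two-sided line game of length $Sm$ and
width at most $M+2n^4$ with ranks in $[1,e]$.
\end{thm}

The idea is to spend copies only on those instances of $g$ that are fixed by the
cubes containing the input. Which instances these are depends on the answers of
the very same copies, so the game has to resolve a circularity.

\subsection{Histories}

Fix a partition of the domain of $f$ into cubes as in
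Proposition~\ref{prop:query}. A \emph{history} is a sequence
$h=(C_1,\dots,C_n)$ of these cubes. Its \emph{value} is the parity of the values
of $f$ on them.

A history distributes the \emph{slots} $1,\dots,S$ in \emph{stages}
$t=1,\dots,n$. In stage $t$, the index $(t,u)$ is \emph{offered} the $u$-th of
the slots that have not been used in an earlier stage. If $C_t$ fixes its $u$-th
variable to $b$, this slot is \emph{used} in stage $t$, with \emph{address}
$(t,u)$ and \emph{bit} $b$. The other slots remain unused. A stage uses at most
$3^j$ slots, so there are always at least $n$ slots to offer.

\begin{lem}\label{lem:conflict}
If two histories first differ in stage $t$, then some slot is used in stage $t$
in both of them, with the same address and different bits.
\end{lem}

\begin{proof}
The two histories make the same offers in stage $t$. Their cubes for this stage
are disjoint, so they fix some variable to different bits.
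\end{proof}

\subsection{Construction}

Let $\Gamma$ be the given line game for $g$, with start vertices $v^0,v^1$. An
input of $F\circ g$ consists of pairs $(x_a,y_a)$ for $a\in[n]^2$. We write
$\Gamma_a$ for $\Gamma(x_a,y_a)$.

The new game has one copy of the segments of $\Gamma$ for every slot $s$, with
the same owners. These copies are placed one after the other, and $v_s$ denotes
the copy of the vertex $v$. To the first segment, we add vertices called
\emph{claims}. Each is a statement about a history:
\begin{itemize}
\item $\val(b)$, for $b\in\{0,1\}$, states that its value is $b$;
\item $\at(s,a)$, for $s\in[S]$ and $a\in[n]^2$, states that slot $s$ is used
with address $a$;
\item $\late(s,t)$, for $s\in[S]$ and $t\in[n]$, states that slot $s$ is not
used in the stages $1,\dots,t$.
\end{itemize}
The \emph{horizon} of $\val(b)$ is $n$. The horizon of $\at(s,(t,u))$ and of
$\late(s,t)$ is $t$. Whether a history satisfies a claim depends only on its
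stages up to the horizon. The start vertices are $\val(0)$ and $\val(1)$.

\subsubsection*{Moves of a claim}
A claim with horizon $t$ has, for every history $h$ that satisfies it, the move
\[
\{(e,v^b_s)\mid\text{$h$ uses slot $s$ with bit $b$ in one of the stages }
1,\dots,t\}.
\]

\subsubsection*{Moves of a copied vertex}
The vertex $v_s$ has a move for every address $a=(t,u)$ and every move $\tau$ of
$v$ in $\Gamma_a$. It consists of the arcs of $\tau$, transferred to copy $s$,
and of the \emph{challenges}
\[
(2,\at(s,a))\qquad\text{and}\qquad(1,\late(s,t'))\quad\text{for all }t'<t.
\]
Thus Automaton names an address in every round, and Pathfinder may dispute it.
The challenges to claims $\late(s,t')$ are the only arcs of rank $1$.

\subsubsection*{Relays}
The moves of every vertex depend only on the input of its owner. However, the
arcs to the vertices $\at(s,a)$, $\late(s,t)$, and $v^b_s$ may skip segments.
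For each of these $S(n^2+n+2)$ targets, we add a \emph{relay} vertex to every
segment that does not contain the target. A relay has one move with one arc, of
rank $e$, to the next relay towards its target or to the target itself. An arc
that skips a segment keeps its rank and is redirected to the relay in its own
segment. As $e$ is the largest rank, this changes no winner, and we ignore the
relays from now on. Since $S\le n^2$ and $n\ge16$, the width is at most
$M+S(n^2+n+2)+2\le M+2n^4$.

\subsection{Correctness}

Fix an input and put $z_a=g(x_a,y_a)$. Let $h^*$ be the history whose $t$-th
cube contains $(z_{t,1},\dots,z_{t,n})$ for every $t$. Its value is $F(z)$. For
a slot $s$ used by $h^*$, let $a(s)$ be its address and $t(s)$ its stage. Its
bit in $h^*$ is $z_{a(s)}$. A claim is \emph{true} if $h^*$ satisfies it, and
\emph{false} otherwise. If $s$ is used by $h^*$, we call $v_s$ true or false
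according to whether Automaton or Pathfinder wins $\Gamma_{a(s)}$ from $v$. In
particular, $v^b_s$ is true if and only if $b=z_{a(s)}$.

\begin{lem}\label{lem:true}
Automaton wins from $\val(b)$ if $b=F(z)$.
\end{lem}

\begin{proof}
At a claim, she picks $h^*$. At $v_s$, she picks the address $a(s)$ and the move
prescribed by her positional winning strategy in $\Gamma_{a(s)}$. Then the play
visits only true vertices and only copies of slots used by $h^*$, and she can
always move. If the play eventually stays in one copy, she wins by the choice of
her strategy.

Otherwise, it contains infinitely many challenges. Suppose that a challenge
leaves copy $s$ and that the play next enters copy $s'$. After a challenge to
$\at(s,a(s))$, we have $t(s')\le t(s)$. After a challenge to $\late(s,t')$, we
have $t(s')\le t'<t(s)$. Hence there are only finitely many challenges of the
second kind. So rank $1$ occurs finitely often and rank $2$ infinitely often,
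and Automaton wins.
\end{proof}

\begin{lem}\label{lem:false}
Pathfinder wins from $\val(b)$ if $b\ne F(z)$.
\end{lem}

\begin{proof}
He keeps the play on false vertices and in copies of slots used by $h^*$.

Suppose that Automaton picks a history $h$ at a false claim with horizon $t$.
Then $h$ and $h^*$ first differ in some stage $t_0\le t$.
Lemma~\ref{lem:conflict} yields a slot $s'$ with $t(s')=t_0$ whose bit $b'$ in
$h$ differs from $z_{a(s')}$. Pathfinder moves to the false vertex
$v^{b'}_{s'}$.

Suppose that Automaton picks an address $a=(t,u)$ and a move of $\Gamma_a$ at a
false vertex $v_s$. There are three cases.
\begin{enumerate}
\item If $a=a(s)$, he follows his positional winning strategy in
$\Gamma_{a(s)}$.
\item If $t>t(s)$, he moves to the false claim $\late(s,t(s))$.
\item If $a\ne a(s)$ and $t\le t(s)$, he moves to the false claim $\at(s,a)$.
\end{enumerate}
He can thus always move, and he wins if the play eventually stays in one copy.

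Otherwise, the play contains infinitely many challenges. Again, suppose that a
challenge leaves copy $s$ and that the play next enters copy $s'$. In case (2),
we have $t(s')\le t(s)$. In case (3), we claim that $t(s')<t(s)$. This is clear
if $t<t(s)$. If $t=t(s)$, then slot $s$ is offered to different indices of stage
$t$ in $h^*$ and in the history picked by Automaton. So these histories differ
before stage $t$, which proves the claim. Hence case (3) occurs only finitely
often, and case (2) occurs infinitely often. Its arcs have rank $1$, so
Pathfinder wins.
\end{proof}

Lemmas~\ref{lem:true} and~\ref{lem:false} complete the proof of
Theorem~\ref{thm:composition}.

\section{The Hierarchy Theorem}\label{sec:hierarchy}

\begin{thm}\label{thm:main}
For every $d\ge1$, no automaton with at most $d$ ranks is equivalent to
$\cU_{d+1}$. This holds on finite MSCs, for any set of at least two processes,
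and on finite pictures over $\{0,1\}$. In particular,
$\MSCA_d\subsetneq\MSCA_{d+1}$.
\end{thm}

We first show that a counterexample would allow us to take back the rank spent
in Theorem~\ref{thm:composition}.

\begin{lem}\label{lem:reduce}
Suppose that $\cU_{d+1}$ is equivalent to an automaton $\cA$ with at most $d$
ranks. Then there is a constant $C'$ such that every two-sided line game of
width $M$ with ranks in $[1,d+1]$ can be replaced by a two-sided line game for
the same function that has the same length, width at most $C'M$, and ranks in
$[2,d+1]$.
\end{lem}

\begin{proof}
We may assume that the ranks of $\cA$ lie in $[2,d+1]$ or in $[1,d]$. Let
$b\in\{0,1\}$. In the first case, apply Theorem~\ref{thm:universal} to the given
game with start vertex $v^b$. In the second case, apply it with start vertex
$v^{1-b}$ and pass to the dual game, which is again a line game. Either way, we
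obtain a line game of width at most $CM$ with ranks in $[2,d+1]$ in which
Automaton wins from the start vertex if and only if the function has value $b$.
The games for $b=0$ and $b=1$ have the same length and owners. Their disjoint
union, taken segment by segment, is as required, with $C'=2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is such an automaton $\cA$. Fix $k=35d+29$, and let $n=4^j$
tend to infinity. Constants in the $O$-notation may depend on $d$ and $\cA$, but
not on $n$. With $F$ and $S$ as in Sect.~\ref{sec:composition}, put $g_0=\IP_n$
and $g_{i+1}=F\circ g_i$.

By Example~\ref{ex:ip}, $g_0$ has a two-sided line game of length $2$ and width
$2n$ with ranks in $[2,d+1]$. We apply Theorem~\ref{thm:composition} and
Lemma~\ref{lem:reduce} alternately, $k$ times each. Each pair of steps
multiplies the length by $S$, turns a width $M$ into at most $C'(M+2n^4)$, and
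leaves the ranks in $[2,d+1]$. So $g_k$ has a line game of length $2S^k$ and
width $O(n^4)$ with at most $d$ ranks. As $\log(2S^k)=O(\log n)$,
Theorem~\ref{thm:protocol} gives
\[
\cc(g_k)=O\bigl(S^k\,n^4\,(n^4\log n)^d\bigr)=O\bigl(S^kn^{5d+4}\bigr).
\]

On the other hand, $g_k=F^k\circ\IP_n$, where $F^k$ is the $k$-fold composition
of $F$. This function has $n^{2k}$ variables, and $\dt(F^k)=n^{2k}$ by
Proposition~\ref{prop:query}. For large $n$, we have $n^{2k}\le2^{n/200}$, and
Theorem~\ref{thm:lifting} gives $\cc(g_k)=\Omega(n^{2k})$. Together with
\eqref{eq:gain}, we obtain
\[
n^{k/7}\le(n^2/S)^k=O(n^{5d+4}).
\]
This is false for large $n$, since $k/7>5d+4$.
\end{proof}

\begin{rem}
By the usual correspondence between ranks and alternating blocks of fixpoint
operators \cite{AN01}, Theorem~\ref{thm:main} says that the alternation
hierarchy of the $\mu$-calculus with forward and backward modalities is strict
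over finite MSCs and over finite labelled grids.
\end{rem}

On words, all ranks can be removed, but not cheaply.

\begin{thm}\label{thm:words}
For every $k\ge1$, there is a two-way alternating parity automaton on finite
words with $O(k)$ states and letters and transitions of constant size such that
every equivalent automaton with $d$ ranks has $\Omega(1.6^{k/(d+1)}/k)$ states.
\end{thm}

\begin{proof}
Let $j=2$, so that $n^2=256$ and $S=160$, and let $\ell=1600k$. Start with the
game for $\IP_\ell$ and apply Theorem~\ref{thm:composition} $k$ times, adding
$2$ to all ranks between two applications. This yields a line game for
$g=F^k\circ\IP_\ell$ of length $2\cdot160^k$ and width $O(k)$ with ranks in
$[1,2k]$.

Draw it as in Sect.~\ref{sub:draw}, without the binary coding, and read the
picture column by column as a word. A horizontal step becomes $N=O(k)$ steps in
the word. Only a constant number of states of $\cU_{2k}$ move horizontally, so a
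word automaton with $O(k)$ states simulates $\cU_{2k}$.

These words are divided with border size $2$. By Lemma~\ref{lem:summary} and
Theorem~\ref{thm:protocol}, an equivalent automaton with $q$ states and $d$
ranks gives $\cc(g)\le160^k(c\,qk)^{d+1}$ for an absolute constant $c$. By
Theorem~\ref{thm:lifting}, $\cc(g)=\Omega(256^k)$, and the bound on $q$ follows.
\end{proof}

\begin{rem}
For $d=2$, this contradicts a remark in \cite[Sect.~6.2]{Men13}, according to
which two-way alternating parity automata have equivalent two-way alternating
B\"uchi automata of polynomial size. The PSPACE bounds of \cite{Men13} are not
affected, since emptiness of two-way alternating parity automata on words is in
PSPACE \cite{Ser06}.
\end{rem}

\section{The Expressive Power of Converse and Repeat}\label{sec:logics}

\begin{thm}\label{thm:logics}
On finite MSCs with at least two processes,
\[
\mathrm{PDL}\subsetneq\mathrm{CPDL}\subsetneq\mathrm{CRPDL}\subseteq
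\MSCA_3\subsetneq\MSCA_4.
\]
Each of $\mathrm{CPDL}$, $\mathrm{CRPDL}$, and $\MSCA_d$ for $d\ge3$ is
incomparable with $\mathrm{CFM}=\mathrm{EMSO}$.
\end{thm}

The proof is given at the end of the section. It uses line games of length $2$
in which all ranks are $2$ and every move has at most one arc. Such a game is a
directed graph, and we call a vertex a \emph{goal} if it has the empty move.

On the MSC of such a game, a round can be simulated by a nondeterministic
finite-state walker. By Kleene's theorem, such walkers can be written as path
expressions. So there is a path expression $\step$ that leads from the home of a
vertex exactly to the homes of its successors. Likewise, a local CPDL formula
$\mathsf{goal}$ recognizes the homes of goals. For every local formula $\alpha$,
a global formula $\Phi(\alpha)$ states that $\alpha$ holds at the home of the
start vertex: it walks there from the first event of process $1$. If $\alpha$ is
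in CPDL, so is $\Phi(\alpha)$.

In the following graphs, Alice owns a set $U$ of $n$ vertices and the start
vertex, which has an edge to every vertex of $U$. Bob owns a copy $U'$ of $U$.
The resulting MSCs have two parts and border size $O(n)$.

\subsection{Converse}

\begin{lem}\label{lem:converse}
No CFM is equivalent to the CPDL formula
$\Phi(\neg\pth{\step}\neg\pth{\step^*}\mathsf{goal})$.
\end{lem}

\begin{proof}
Let Alice's edges form a bijection from $U$ to $U'$, and let Bob's edges form a
bijection from $U'$ to $U$. Make one fixed vertex of $U$ a goal. The formula
holds if and only if the two matchings form a Hamiltonian cycle.

A CFM for the formula yields a nondeterministic protocol for this problem with
$O(n)$ bits. The parties guess the states of all processes at the end of each
part and the contents of the $O(n)$ messages between the parts. Each then checks
that a run with these data exists on its own part. However, the nondeterministic
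communication complexity of the problem is $\Omega(n\log\log n)$ \cite{RS95};
see \cite{Zha26} for recent progress on this bound.
\end{proof}

\subsection{Repeat}

\begin{lem}\label{lem:rank}
Let $\varphi$ be a CPDL formula, and let the MSCs $W(x,y)$ be divided into a
part of Alice and a part of Bob with border size $B\ge1$. Then there is a real
matrix $T$ of rank $2^{O(B)}$ such that $T(x,y)\ne0$ if and only if
$W(x,y)\models\varphi$. The constant depends only on $\varphi$.
\end{lem}

\begin{proof}
For every subformula $\pth{\pi}\alpha$, fix a finite automaton for $\pi$ over
steps and tests, and consider its product with the MSC. A \emph{target} of this
graph is a final state at an event satisfying $\alpha$. The subformula holds at
an event if and only if a target is reachable from the initial state at this
event.

A \emph{guess} gives, for every such subformula, a set $R$ of product vertices
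at border events. It also gives, for every subformula $\mathsf{E}\alpha$ or
$\mathsf{A}\alpha$, its truth value on each of the two parts. There are
$2^{O(B)}$ guesses. In the \emph{correct} guess, each $R$ consists of the border
vertices from which a target is reachable, and the truth values are the actual
ones.

Given a guess, each party evaluates all subformulas on its part, from the inside
out. It counts a product vertex as \emph{successful} if a path inside the part
leads from it to a target or, with its last edge, to a vertex of $R$ in the
other part. The guess is \emph{consistent} for the party if its successful
border vertices are always exactly its vertices in $R$, and the guessed truth
values for its part are the computed ones. For each subformula
$\pth{\pi}\alpha$, the parties also define a graph $H$ on $R\cup\{\top\}$. From
each of its vertices in $R$, a party draws an edge for every such path: to
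$\top$ if the path ends in a target, and to its last vertex otherwise. We keep
one edge for each pair of endpoints.

The correct guess is consistent for both parties, and in each of its graphs $H$
every vertex reaches $\top$. No other guess has these properties. To see this,
argue by induction on the subformula. Consistency implies that $R$ contains
every border vertex from which a target is reachable, by induction on the number
of times a path changes parts. The condition on $H$ gives the converse
inclusion.

By the directed matrix-tree theorem \cite{Tut48}, the determinant of the
Laplacian of $H$, with the row and column of $\top$ removed, counts the spanning
trees directed towards $\top$. So it is non-zero if and only if every vertex
reaches $\top$. Each row of the Laplacian is known to one party. Laplace
expansion therefore writes the determinant as a sum of at most $2^{|R|}$
products of a function of $x$ and a function of $y$.

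For every guess whose truth values make $\varphi$ true, multiply all these
determinants and the two indicator functions of consistency. This gives a matrix
of rank $2^{O(B)}$. Let $T$ be the sum of these matrices. Only the correct guess
can contribute to an entry, and it does so if and only if
$W(x,y)\models\varphi$.
\end{proof}

\begin{lem}\label{lem:repeat}
No CPDL formula is equivalent to $\Phi(\neg\pth{\step}^\omega)$.
\end{lem}

\begin{proof}
Let $x$ and $y$ be linear orders on $U$. Alice has an edge from every $u\in U$
to its copy $u'$ and to its successor in $x$. Bob has an edge from $u'$ to the
successor of $u$ in $y$. The formula states that this graph is acyclic, which is
the case if and only if $x=y$. For an equivalent CPDL formula, the matrix of
Lemma~\ref{lem:rank} would be diagonal with non-zero diagonal entries. Its rank
would be $n!$, which is not $2^{O(n)}$.
\end{proof}

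\subsection{Comparison with Automata}

\begin{lem}\label{lem:cfm}
Some CFM is not equivalent to any MSCA.
\end{lem}

\begin{proof}
Let Alice and Bob hold non-empty sets $x,y\subseteq\{0,1\}^N$. Form a picture
with $N$ rows whose first part lists the elements of $x$ as columns, and whose
second part lists those of $y$. The letters also indicate the part and the top
and bottom rows. Encode the picture as in Sect.~\ref{sub:msc}.

On these MSCs, one fixed CFM decides whether $x\cap y\ne\emptyset$. Process $1$
guesses a bit for every row and passes it from block to block through the echo.
It checks that one column in each part agrees with the guessed bits. By
Lemma~\ref{lem:summary} and Theorem~\ref{thm:protocol}, an equivalent MSCA would
give a protocol with $N^{O(1)}$ bits. But deciding whether two subsets of a
universe of size $2^N$ intersect requires $\Omega(2^N)$ bits \cite{KN97}.
\end{proof}

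\begin{proof}[Proof of Theorem~\ref{thm:logics}]
We have $\mathrm{PDL}\subseteq\mathrm{CFM}$ by \cite{BKM10}. So
Lemmas~\ref{lem:converse} and~\ref{lem:repeat} give the first two strict
inclusions.

The translation of CRPDL into MSCAs from \cite{Men13} can be carried out with
ranks in $[1,3]$. Every infinite play eventually stays among the states that
process a single path expression or a single quantifier. We give rank $3$ to the
states that process $\pi$ in $\pth{\pi}\alpha$ or $\pth{\pi}^\omega$, except
that the state that restarts $\pi$ in $\pth{\pi}^\omega$ gets rank $2$. Label
tests reject with rank $3$, and all accepting end states get rank $2$. Under an
odd number of negations, these states are dualized and their ranks are decreased
by one. The states that scan a process get rank $3$ for $\mathsf{E}$ and rank
$2$ for $\mathsf{A}$. Hence $\mathrm{CRPDL}\subseteq\MSCA_3$, and
$\MSCA_3\subsetneq\MSCA_4$ is part of Theorem~\ref{thm:main}.

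Finally, $\mathrm{CFM}=\mathrm{EMSO}$ by \cite{BL06}, and the incomparabilities
follow from Lemmas~\ref{lem:converse} and~\ref{lem:cfm}.
\end{proof}

\section{Open Questions}

There are two kinds of automata with $d$ ranks, depending on the parity of the
least rank. Theorem~\ref{thm:main} separates $d+1$ ranks from both kinds, but we
have not shown that the two kinds differ from each other. On pictures, this is
known for $d=1$ \cite{KM01}. Deterministic communication cannot tell a language
from its complement, so another measure seems to be needed. We also do not know
whether the hierarchy is strict on pictures over a one-letter alphabet, or
whether the exponent in Theorem~\ref{thm:words} has the right dependence on $d$.

\end{document}
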